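\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A Helly-type theorem for 3-SAT with bounded subdeterminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $F$ be a formula in conjunctive normal form with exactly three literals per clause, and let $A\in\{0,\pm1\}^{m\times n}$ be its clause-variable matrix. If $A$ is totally unimodular, then $F$ is satisfiable. Our \emph{main result} extends this to matrices whose subdeterminants are bounded by $\Delta$ in absolute value: if $F$ is unsatisfiable, then it has an unsatisfiable subformula with at most $g(\Delta)$ clauses. The bound does not depend on $m$, on $n$, or on how often a variable occurs. Satisfiability of such formulas can therefore be decided in polynomial time for each fixed $\Delta$. This answers the decision version of a question of Fiorini et al.~(2026) for formulas with three literals per clause. The proof combines \emph{unit propagation} with the geometry of a \emph{shortest unbalanced hole} in the incidence graph.
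\end{abstract}

\section{Introduction}

A \emph{3-CNF formula} $F$ is a set of $m$ clauses over $n$ Boolean variables, where each clause consists of three literals on three distinct variables. It is satisfiable if and only if the integer program
\begin{equation}\label{eq:ip}
  Ax\ge b,\qquad x\in\{0,1\}^n
\end{equation}
is feasible. Here $A_{C,v}$ is $1$, $-1$ or $0$ according to whether the clause $C$ contains $v$, its negation, or neither, and $b_C$ is one minus the number of negative literals of $C$. We call $F$ \emph{$\Delta$-bounded} if every square submatrix of $A$ has determinant at most $\Delta$ in absolute value.

Shevchenko~\cite{Shevchenko} conjectured that integer programs with bounded subdeterminants can be solved in polynomial time. This is classical for $\Delta=1$, was proved for $\Delta=2$ by Artmann, Weismantel and Zenklusen~\cite{AWZ}, and is open for every $\Delta\ge3$. Fiorini, Joret, Weltge and Yuditsky~\cite{FJWY} proved it for matrices with at most two nonzero entries per row.

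Recently, Fiorini, Gollin, Huynh, Keil, Kwon, Oum, Sharma and Weltge~\cite{FGH} verified the conjecture for the standard formulations of a list of NP-hard problems, among them weighted Boolean constraint satisfaction with two variables per constraint. They ask whether this can be extended to three or more variables, or at least to 3-SAT. To our knowledge, no polynomial-time algorithm was known for deciding~\eqref{eq:ip} for any $\Delta\ge3$.

\subsection*{Contribution}

A formula is \emph{minimally unsatisfiable} if it is unsatisfiable and becomes satisfiable when any one clause is removed. For general integer programs, the Helly-type theorem of Doignon~\cite{Doignon} bounds the size of a minimal infeasible system by $2^n$. We show that, for~\eqref{eq:ip}, the dimension can be replaced by $\Delta$.

\begin{theorem}\label{thm:main}
For each $\Delta\in\mathbb N$ there is a number $g(\Delta)$ such that every minimally unsatisfiable $\Delta$-bounded 3-CNF formula has at most $g(\Delta)$ clauses. One can take $g(\Delta)\le 2^{2^{O(\Delta^8)}}$.
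\end{theorem}

\begin{remark}
The theorem is false if clauses with two literals are allowed. The $2n$ clauses expressing $x_1=x_2=\dots=x_n=\neg x_1$ are minimally unsatisfiable, and their subdeterminants are at most $2$.
\end{remark}

\subsubsection*{Applications}

Theorem~\ref{thm:main} has the following consequences, which are proved in Section~\ref{sec:app}.

\medskip\noindent
i) For fixed $\Delta$, satisfiability of $\Delta$-bounded 3-CNF formulas can be decided in polynomial time. If such a formula is unsatisfiable, then the \emph{Chv\'atal rank} of the linear relaxation of~\eqref{eq:ip} is bounded in terms of $\Delta$ alone. The general bound of Cook et al.~\cite{CGST} depends on $n$ as well.

\medskip\noindent
ii) Berge~\cite{Berge} showed that balanced hypergraphs are 2-colorable. We obtain that only finitely many minimally non-2-colorable 3-uniform hypergraphs have subdeterminants at most $\Delta$.

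\medskip\noindent
iii) The minimum weight of a set of clauses whose removal makes a $\Delta$-bounded 3-CNF formula satisfiable can be approximated within the factor $g(\Delta)$.

\medskip\noindent
This does not settle the question of~\cite{FGH} in full. Exact weighted optimization remains open, and so do formulas that also have clauses of other lengths. The algorithm in i) decides satisfiability but does not produce an assignment.

\subsubsection*{Proof idea}

Suppose that $F$ is large and minimally unsatisfiable. For each clause $C$ there is an assignment that violates only $C$. We try to repair it by changing only variables close to $C$ in the incidence graph. For this we need many clauses that are far apart. We find them on a shortest unbalanced hole, after deleting a small set $X$ of variables (Proposition~\ref{prop:far}). Determinants of separate parts multiply, so the neighborhoods of almost all of these clauses are balanced.

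In a balanced neighborhood, the repair can fail only through a conflict in unit propagation. A conflict that reaches the boundary of the neighborhood contains a deep binary tree of clauses, and this forces a large subdeterminant (Lemma~\ref{lem:branching}). Hence each conflict amounts to a single inequality in the variables $X$. These inequalities form a matrix with bounded subdeterminants, so two of them coincide. This contradicts minimality.

\section{Balanced matrices and unit propagation}

Throughout, $F$ is a $\Delta$-bounded 3-CNF formula with $\Delta\ge2$, and logarithms are binary. The \emph{incidence graph} $G$ of $F$ is the bipartite graph whose two \emph{sides} are the clauses and the variables, with an edge of weight $A_{C,v}$ whenever this entry is nonzero. Each clause has degree three. The \emph{weight} $w(Z)$ of a path or cycle $Z$ is the sum of its edge weights. It has the same parity as the length of $Z$.

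A \emph{hole} is an induced cycle. It is \emph{balanced} if its weight is divisible by $4$ and \emph{unbalanced} otherwise. The corresponding square submatrix of $A$ has determinant $0$ in the first case and $\pm2$ in the second. The next lemma is standard.

\begin{lemma}\label{lem:holes}
\begin{enumerate}[a)]
\item If $Z_1,\dots,Z_r$ are unbalanced holes and no clause of $Z_i$ contains a variable of $Z_j$ for $i<j$, then $r\le\log\Delta$.
\item Every square submatrix of $A$ whose determinant has absolute value at least $2$ contains an unbalanced hole.
\end{enumerate}
\end{lemma}

\begin{proof}
In a), the holes form a block-triangular submatrix with determinant $\pm2^r$. For b), pass to a minimal submatrix that is not totally unimodular. It is square and nonsingular. By a theorem of Camion~\cite{Camion}, each of its rows and columns has an even number of nonzero entries. Thus every row has exactly two, and then so has every column. The submatrix is a disjoint union of holes, and they are unbalanced because it is nonsingular.
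\end{proof}

Let $\beta$ be an assignment to a set $Y$ of variables. \emph{Unit propagation} extends $\beta$ as follows. If a clause has two false literals and one unassigned literal, then the latter is made true. Its variable is called \emph{derived}, and the clause is its \emph{reason}. A \emph{conflict} occurs when all three literals of a clause are false.

\begin{theorem}[Conforti and Cornu\'ejols~\cite{CC}]\label{thm:cc}
A formula in which every clause has at least two literals, and whose incidence graph has no unbalanced hole, is satisfiable.
\end{theorem}

Consequently, if $F$ is unsatisfiable and $G-Y$ has no unbalanced hole, then unit propagation reaches a conflict from every assignment to $Y$.

\subsubsection*{Conflict trees}

A conflict can be unfolded into a \emph{conflict tree}. The root is a node labelled with the falsified clause. Each node has one child for each false literal of its clause. If the variable of that literal belongs to $Y$, the child is a \emph{leaf} labelled with the variable. Otherwise it is a node labelled with the reason of the variable. We reserve the word \emph{node} for vertices that are not leaves. Every node has three neighbors, and labels may repeat.

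\begin{lemma}\label{lem:tree}
Consider a conflict tree for $\beta$. Let $a$ be the sum of the rows of $A$ over all of its nodes.
\begin{enumerate}[a)]
\item Every assignment that agrees with $\beta$ on the labels of the leaves violates a clause of the tree.
\item For each variable $v$, the number of leaves labelled $v$ is $|a_v|$, and $|a_v|\le\Delta$. If $a_v\ne0$, then the sign of $a_v$ determines $\beta(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
An assignment as in a) that satisfies all reasons in the tree agrees with unit propagation on their variables. It therefore violates the root.

In the sum $a$, the two occurrences of a derived variable at the ends of a tree edge cancel. Each leaf labelled $v$ contributes the sign of the literal of $v$ that is false under $\beta$. Ordered by time, the reasons in the tree and their derived variables form a triangular submatrix with diagonal entries $\pm1$. Append the row of the root and the column of a variable $v\in Y$. Since $a$ arises from the row of the root by adding multiples of the reasons, the resulting determinant is $\pm a_v$.
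\end{proof}

\section{Proof of the main theorem}

In this section, $F$ is minimally unsatisfiable and every variable occurs in some clause. For each clause $C$, we fix an assignment $z^C$ that violates $C$ and no other clause.

\subsection{Warmup --- Removing all unbalanced holes}\label{sec:warmup}

Let $J_0=\emptyset$. As long as $G-J_{j-1}$ has an unbalanced hole, let $H_j$ be a shortest one, and let $J_j$ consist of $J_{j-1}$ and all variables of the clauses of $H_j$. If $K_j$ denotes the length of $H_j$, then
\begin{equation}\label{eq:growth}
  |J_j|\le |J_{j-1}|+K_j.
\end{equation}
By Lemma~\ref{lem:holes}, the process stops after $r\le\log\Delta$ steps. We write $J=J_r$ and $q=|J|$. The following lemma shows that it is enough to bound $q$.

\begin{lemma}\label{lem:near}
One has $m\le 2^q q\Delta$. Moreover, every variable is joined to $J$ by a path in $G$ with at most $\lambda=\lceil\log(q\Delta)\rceil$ clauses.
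\end{lemma}

\begin{proof}
By Theorem~\ref{thm:cc}, we can fix a conflict tree for each of the $2^q$ assignments to $J$. By Lemma~\ref{lem:tree}, such a tree has at most $q\Delta$ leaves, and hence at most $q\Delta$ nodes. Each clause $C$ occurs in the tree for the restriction of $z^C$ to $J$, because $z^C$ violates no other clause. This proves the first claim.

If every path from a node labelled $C$ to a leaf had more than $\lambda$ nodes, then the tree would have more than $2^\lambda\ge q\Delta$ leaves. This proves the second claim for the variables of $C$.
\end{proof}

\subsection{Branchings are shallow}

A \emph{branching of depth $h$} consists of pairwise distinct variables $v_s$, indexed by the binary strings of length at most $h$, and of clauses $C_s$ for $|s|<h$, where $C_s$ has the variables $v_s,v_{s0},v_{s1}$. We say that $t$, or $v_t$, is \emph{below} $s$ if $s$ is a prefix of $t$. This includes the case $t=s$.

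\begin{lemma}\label{lem:branching}
If $\log q\ge\Delta$ and $q$ exceeds an absolute constant, then every branching has depth less than $\log^3q$.
\end{lemma}

\begin{proof}
Let $\mu=2\lambda+1$ and $k=2\mu\Delta+1$. Let $d$ be the least integer with
\[
  2^{d-1}>q+q\cdot\mu!\,k^{\mu+1},
\]
and let $h=2\mu d$. Then $h=O(\log^2q\cdot\log\log q)$, so it suffices to exclude a branching of depth $h$. Suppose that there is one. We will connect many of its variables to one common variable by paths that do not interfere with each other.

For each string $s$ of length $h$, let $P_s$ be a path from $v_s$ to $J$ as in Lemma~\ref{lem:near}. Let $V_s$ consist of $v_s$ and all variables of the clauses of $P_s$. Then $|V_s|\le\mu$. The \emph{level} of a variable $v_t\in V_s$ is the length of the longest common prefix of $s$ and $t$. Call $i\in\{0,\dots,2\mu-1\}$ \emph{good} for $s$ if no variable of $V_s$ has its level in $[id,(i+1)d)$.

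At least half of the indices are good for each $s$. By averaging, there are an index $i$ and a string $\sigma$ of length $id$ such that $i$ is good for at least half of the strings $s$ of length $h$ below $\sigma$. Hence at least $2^{d-1}$ strings $t$ of length $(i+1)d$ below $\sigma$ have such a string $s(t)$ below them. Since $i$ is good,
\begin{equation}\label{eq:private}
  \text{every variable of $V_{s(t)}$ that is below $\sigma$ is below $t$.}
\end{equation}
Let $O_t$ be the set of variables of $V_{s(t)}$ that are not below $\sigma$.

For at most $q$ of the strings $t$, the end of $P_{s(t)}$ in $J$ is below $t$. We discard them. Among the others, more than $\mu!\,k^{\mu+1}$ have the same end in $J$, and this end belongs to their sets $O_t$. The sunflower lemma~\cite{ER} says that among more than $\mu!\,(k-1)^\mu$ distinct sets of size at most $\mu$, there are $k$ whose pairwise intersections coincide. The same conclusion is trivial if one set occurs $k$ times. We therefore obtain $k$ strings $t$ whose sets $O_t$ pairwise intersect in the same nonempty set $Y$.

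For each of these $t$, consider the clauses of the branching between $v_t$ and $v_{s(t)}$ and the clauses of $P_{s(t)}$, together with all their variables. They induce a connected graph that contains $Y$. Let $Q_t$ be a shortest path from $v_t$ to $Y$ in this graph. It is induced, and only its last clause contains a variable of $Y$. By~\eqref{eq:private} and the choice of $Y$, clauses on different paths $Q_t$ share only variables of $Y$.

Take the paths of the branching from $C_\sigma$ to the $k$ variables $v_t$, and continue them along the paths $Q_t$ up to their last clauses. Again by~\eqref{eq:private}, this is an induced tree of $G$. We root it at $C_\sigma$. Multiply rows and columns by $-1$ so that each clause of the tree has the entry $+1$ at its parent and $-1$ at its children. Since $k>2\mu\Delta$, there are $\Delta+1$ strings $t$ whose paths $Q_t$ end in the same variable $x\in Y$ with the same entry $\varepsilon\in\{\pm1\}$.

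Keep only the part of the tree that leads to the last clauses of these $\Delta+1$ paths, and add the column $x$. The resulting submatrix is square. Without the row $C_\sigma$ and the column $x$, it is triangular with unit diagonal. The sum of all its rows is $(\Delta+1)\varepsilon$ in column $x$ and zero elsewhere. Its determinant is thus $\pm(\Delta+1)$, a contradiction.
\end{proof}

\subsection{Distant clauses on a shortest unbalanced hole}

In this subsection, $G'$ arises from $G$ by deleting some variables, and $H$ is a shortest unbalanced hole of $G'$. Its length $K$ is at least $8$. We use only that clauses have degree at most three and that holes of $G'$ shorter than $H$ are balanced.

\begin{proposition}\label{prop:far}
Let $L$ be an integer that exceeds an absolute constant, and suppose that $K\ge L^{111}$. Then there are an integer $\ell\ge L$, a set $X'$ of at most $\ell$ variables, and $\ell^3$ clauses whose pairwise distances in $G'-X'$ are larger than $\ell^3$.
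\end{proposition}

We classify the vertices outside $H$ as in the recognition algorithms for balanced matrices~\cite{CCKV,Zambelli}. Such a vertex is
\begin{itemize}
\item \emph{free} if it has no neighbor on $H$,
\item \emph{pendant} if it has exactly one neighbor on $H$,
\item a \emph{twin} if it has exactly two neighbors on $H$ and they have distance two on $H$,
\item \emph{major} otherwise.
\end{itemize}
Pendant vertices and twins are called \emph{minor}. The \emph{position} of a vertex of $H$ is the vertex itself. The position of a pendant vertex is its neighbor on $H$, and the position of a twin is the vertex of $H$ between its two neighbors. Holes of length four are balanced, so substituting a twin for its position does not change weights modulo $4$. Note also that a clause of $H$ has at most one neighbor outside $H$.

Parts a) and b) of the next lemma go back to Conforti and Rao~\cite{CR} and to Conforti, Cornu\'ejols, Kapoor and Vu\v{s}kovi\'c~\cite{CCKV}. The appendix contains a proof of all three parts.

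\begin{lemma}\label{lem:major}
\begin{enumerate}[a)]
\item A major vertex has an odd number of neighbors on $H$. In particular, all three variables of a major clause lie on $H$.
\item Two major vertices on the same side have a common neighbor on $H$. In particular, there is at most one major variable.
\item Suppose that two major clauses share exactly one variable $u$. Then the two subpaths of $H-u$ that join their respective other variables are nested.
\end{enumerate}
\end{lemma}

Next we control the shortcuts of $H$ that avoid major vertices. A \emph{link} is a path of positive length with minor ends and free inner vertices. Its \emph{span} is the distance on $H$ between the positions of its ends.

\begin{lemma}\label{lem:links}
There is an absolute constant $c$ such that the following holds for each integer $R\ge4$ and $D=4R$. There are a set $X$ of at most $c$ variables and a set $B$ of at most $c$ vertices of $H$ with this property:
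\begin{quote}
If a path in $G'-X$ with both ends on $H$ contains a link of length at most $R$ and span larger than $D$, then the positions of both ends of the link are within distance $2D$ of $B$ on $H$.
\end{quote}
\end{lemma}

\begin{proof}
To \emph{attach} an induced link of span at least four, we substitute each end that is a twin into $H$, and we extend the link at each pendant end by its edge to $H$. This gives a cycle $H'$ of length $K$ and weight $2$ modulo $4$, together with a path $P$ between two of its vertices. We first claim:
\begin{quote}
$(*)$ If the positions of the ends of a link of length $l$ are on the same side, then its span is at most $l+2$.
\end{quote}
Otherwise, shorten the link to an induced one and attach it. The path $P$ has even length at most $l+2$. With the two arcs of $H'$ it forms two holes that are shorter than $H$. Their weights add up to $w(H')+2w(P)\equiv2\pmod4$, which is impossible.

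We construct $X$ and $B$ greedily, starting with empty sets. As long as the property fails, choose a link that violates it and shorten it to an induced link with the same ends. In round $i$, orient this link so that the position $a_i$ of its first end has distance more than $2D$ from $B$. Let $e_i$ be its last end, $b_i$ the position of $e_i$, and $T_i$ the link without $e_i$. We call $T_i$ a \emph{leg} and $a_i$ its \emph{foot}. Add $a_i$ and $b_i$ to $B$. If $e_i$ is a variable, add it to $X$. If it is a clause, add all its variables to $X$.

It suffices to bound the number of rounds by an absolute constant. Suppose that there are sufficiently many. By passing to a subsequence, we may assume that the $e_i$ are all on the same side and are all pendant or all twins. Then the $b_i$ are on one side, and by $(*)$ the $a_i$ are on the other. We record two facts.
\begin{enumerate}[(1)]
\item The legs are pairwise disjoint and nonadjacent. Otherwise the first vertices of two legs would be joined by a link of length at most $2R$ and span larger than $2D$, contrary to $(*)$.
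\item The $e_i$ are distinct and nonadjacent, and they lie on no leg. Two positions $b_i,b_j$ can be equal only if $e_i,e_j$ are pendant clauses.
\end{enumerate}
To see (2), note that $e_j$ is an inner vertex of a path that avoids the variables added to $X$ in earlier rounds. This gives distinctness and excludes two twin clauses with the same position. Two minor variables with the same position would have a common neighbor on $H$, which is impossible. Finally, the only minor vertex of a leg has its position on the side of the $a_i$.

By Ramsey's theorem, we can keep $16$ rounds such that each of the following statements holds either for all $i<j$ or for none:
\[
  e_i\text{ has a neighbor on }T_j;\qquad
  e_j\text{ has a neighbor on }T_i;\qquad
  a_i,b_j\text{ have distance at most $D$ on }H.
\]
The feet are more than $2D$ apart, so the third statement holds for none. Thus every foot has distance more than $D$ from every $b_j$.

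\smallskip\noindent
\emph{Case 1: The first two statements hold for none.} Attach two of the links at the same time. We obtain an induced subgraph consisting of a cycle $H'$ and two paths $P,P'$ of odd length at most $R+2$. The paths are disjoint, except that they may share their last vertex.

If their ends do not alternate on $H'$, then they split $H'$ into three holes: one uses $P$, one uses $P'$, and one uses both. If their ends alternate, consider the two holes that consist of $P$, $P'$ and two opposite arcs of $H'$. In either situation, the weights of these holes add up to
\[
  w(H')+2w(P)+2w(P')\equiv2\pmod4.
\]
Each of the holes omits an arc of length more than $D$ and uses at most $2R+4<D$ edges outside $H'$. So all of them are balanced, a contradiction.

\smallskip
In the remaining cases, three of the vertices $e_i$ are each adjacent to the $13$ legs of the other rounds. By (1), these three vertices are variables. We use the following observation. Three internally disjoint paths between a variable and a clause have odd weights, so two of them form a cycle of weight $2$ modulo $4$.

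\smallskip\noindent
\emph{Case 2: The three variables are twins.} Let $e$ be one of them and $b$ its position. The feet are clauses. Take three of the legs, with feet $a,a',a''$ in this order on $H-b$, and cut off each leg after its first neighbor of $e$.

There are three paths from $e$ to $a'$. One uses the middle leg. Each of the other two uses an outer leg, enters $H$ as close to $a'$ as possible, and follows $H-b$. If the middle leg starts with a twin, then this twin replaces $a'$ in the two cycles that use this leg. Any two of the paths form a hole. This hole omits the arc of $H$ through $b$ between $a''$ and $a$, and it has at most $2R+2$ edges outside $H$. Hence all three holes are balanced, contrary to the observation.

\smallskip\noindent
\emph{Case 3: The three variables are pendant.} On each of the $13$ legs, consider the first vertex that is adjacent to one of the three variables. It is a clause, and it has a further neighbor on the leg or on $H$. So it is adjacent to some $e$ among the three and not adjacent to some other $e'$.

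There are six ordered pairs $(e,e')$, and their positions $b,b'$ split $H$ into two arcs. Thus there are two legs $T,\tilde T$ with the same pair whose feet $a,\tilde a$ lie on the same arc. Name them so that $b',a,\tilde a,b$ appear in this order on that arc. Consider the following three paths from the variable $e$ to the clause $b'$.
\begin{itemize}
\item The first goes to $b$ and follows the other arc of $H$.
\item The second is a shortest path from $e$ to $e'$ with inner vertices on $\tilde T$, followed by the edge $e'b'$.
\item The third goes to the first neighbor of $e$ on $T$, runs back to the start of $T$, enters $H$ as close to $b'$ as possible, and follows the arc to $b'$.
\end{itemize}
The legs are nonadjacent, $e'$ has no neighbor on the part of $T$ that is used, and no vertex of $H$ near $\tilde a$ is used. Therefore any two of the paths form a hole. This hole omits the arc between $a$ and $b$ through $\tilde a$, and it has at most $2R+3<D$ edges outside $H$. Again all three holes are balanced, a contradiction.
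\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:far}]
We first find an integer $\ell\ge L$, a set $X''$ of at most $\ell-c$ variables, and a function $\varphi:V(H)\to\mathbb Z$ with the following properties.
\begin{enumerate}[(i)]
\item The values of $\varphi$ at adjacent vertices of $H$ differ by at most $1$.
\item The major variable, if there is one, belongs to $X''$. If a major clause has two variables outside $X''$, then their values differ by at most $2$.
\item Among any two consecutive integers in $[1,\ell^{10}]$, one is the value of a clause of $H$.
\end{enumerate}
Call a family of major clauses a \emph{star} with \emph{center} $u$ if all its members contain $u$ and no two of them share another variable.

Suppose that there is a star with center $u$ and $L^{10}$ members. By Lemma~\ref{lem:major}\,b), every major clause meets each member, so it contains $u$. By Lemma~\ref{lem:major}\,c), the members define a nested chain of subpaths of $H-u$ with distinct ends. Let $\varphi(v)$ be the number of these subpaths that contain $v$. Let $\ell=L$, and let $X''$ consist of $u$ and the major variable. Properties (i) and (iii) are clear. The subpath of any major clause is nested with all but at most two subpaths of the chain and shares no end with them. This gives (ii).

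Now suppose that there is no such star. If major clauses exist, fix one of them, and choose a maximal star centered at each of its three variables. Let $X''$ consist of the variables of these stars and the major variable. By Lemma~\ref{lem:major}\,b) and maximality, every major clause has at least two variables in $X''$. Let $\ell=L^{11}$, and let $\varphi$ be the distance on $H$ from a fixed vertex. Then $|X''|\le6L^{10}+4\le\ell-c$. Properties (i) and (ii) are clear, and (iii) follows from $K\ge L^{111}$.

Apply Lemma~\ref{lem:links} with $R=\ell^3$, and let $X'=X\cup X''$. By (iii), there are $\ell^3+c$ clauses of $H$ whose values differ pairwise by more than $2(R+2)D$. Discard those whose value is within $(R+2)D$ of the value of a vertex of $B$. At least $\ell^3$ clauses remain.

Suppose that two of them are joined by a path of length at most $R$ in $G'-X'$. Follow this path, and record the value of $\varphi$ at the position of each vertex that is minor or lies on $H$. For two consecutive recorded vertices, there are three possibilities: they are adjacent and one of them lies on $H$, or a major clause lies between them, or they are the ends of a link. The value therefore changes by at most $D$ in each step, except along a link of span larger than $D$.

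The first such link would start at a position within distance $2D$ of $B$. The first clause of the path would then have been discarded. So there is no such link, and the values of the two clauses differ by at most $RD$. This is a contradiction.
\end{proof}

\subsection{Local repair}

The last ingredient is a bound on the number of rows of a matrix with bounded subdeterminants.

\begin{theorem}[Lee, Paat, Stallknecht and Xu~\cite{LPSX}]\label{thm:rows}
An integer matrix with $p$ columns whose subdeterminants are at most $\Delta$ in absolute value has at most $\Delta^2(p^2+p)+1$ distinct rows.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:near}, it suffices to show that $\log q<(c_0\Delta)^8$ for a sufficiently large absolute constant $c_0$. Suppose otherwise.

Let $h=L_1=\lceil\log^3q\rceil$ and $L_{j+1}=L_j^{112}$. If $K_j<L_j^{111}$ for all $j\le r$, then~\eqref{eq:growth} gives $q\le L_{r+1}$. This means that $\log q\le\Delta^7\log L_1$, which is false. Let $j$ be the first index with $K_j\ge L_j^{111}$. Then $|J_{j-1}|\le L_j$.

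Apply Proposition~\ref{prop:far} to $G'=G-J_{j-1}$ and $L=L_j$, and set $X=J_{j-1}\cup X'$. We obtain an integer $\ell\ge h$ with $p:=|X|\le2\ell$, and a set $\mathcal C$ of $\ell^3$ clauses with pairwise distances larger than $\ell^3$ in $G-X$. Note that $\ell\ge(c_0\Delta)^{24}$.

For $C\in\mathcal C$, let $U_C$ be the set of variables at distance at most $\ell^2$ from $C$ in $G-X$. No clause contains variables from two of these sets. By Lemma~\ref{lem:holes}\,a), at most $\log\Delta$ of the sets contain all variables of an unbalanced hole. We remove the corresponding clauses from $\mathcal C$.

For each remaining $C$, restrict $z^C$ to the variables outside $U_C$. By Theorem~\ref{thm:cc}, unit propagation reaches a conflict. Let $\tau_C$ be its conflict tree. By Lemma~\ref{lem:tree}\,a), some node $\nu$ of $\tau_C$ is labelled $C$.

\medskip\noindent
\emph{Claim: all leaves of $\tau_C$ are labelled with variables of $X$.}

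\smallskip
Derived variables belong to $U_C$. So a path from $\nu$ to a leaf with a label outside $X$ yields a walk in $G-X$ from $C$ to a variable outside $U_C$. Every such path has at least $\ell^2/2$ nodes.

Suppose that such a path exists. At each of its first $p\Delta+2$ nodes, a subtree branches off. By Lemma~\ref{lem:tree}\,b), at most $p\Delta$ of these subtrees have a leaf labelled with a variable of $X$, and at most one contains the root. Take a subtree with neither property. It consists of a node and all its descendants. Every path from this node to one of its leaves has at least $\ell^2/2-p\Delta-2\ge h$ nodes. Its first $h$ levels thus provide variables $v_s\notin X$ for $|s|\le h$ and clauses $C_s$ for $|s|<h$, where $C_s$ is the reason of $v_s$ and has the further variables $v_{s0},v_{s1}$.

We show that the $v_s$ are distinct. Suppose that $v_s=v_t=v$ with $s\ne t$. Consider the at most $2h$ clauses $C_\rho$ for which $\rho$ is a proper prefix of $s$ or of $t$. All their derived variables $v_\rho$ are assigned later than $v$. Take these clauses as rows. As columns take $v$ and their derived variables, except for the one indexed by the empty string. After multiplying columns by $-1$, each row has the entry $+1$ at its derived variable and $-1$ at its other variables. As in Lemma~\ref{lem:tree}, the absolute value of the determinant counts the paths from the top clause down to $v$ through these clauses. There are at least two. By Lemma~\ref{lem:holes}\,b), the graph $G-X$ has an unbalanced hole of length at most $4h<K_j$. This contradicts the choice of $H_j$.

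We have found a branching of depth $h$, which is impossible by Lemma~\ref{lem:branching}. The claim follows.

\medskip
Let $a^C\in\mathbb Z^X$ be the vector that Lemma~\ref{lem:tree} associates with $\tau_C$. Every clause of $\tau_C$ is $C$ itself or contains a variable of $U_C$, and all its variables belong to $U_C\cup X$. Different trees therefore have no clause and no derived variable in common.

Consider a square submatrix of the matrix with rows $a^C$. Form the submatrix of $A$ that consists of the clauses of the corresponding trees, their derived variables, and the chosen columns from $X$. The row operations from Lemma~\ref{lem:tree} show that the two determinants agree up to sign. So the matrix with rows $a^C$ has subdeterminants at most $\Delta$. Since
\[
  |\mathcal C|\ge\ell^3-\log\Delta>\Delta^2(p^2+p)+1,
\]
Theorem~\ref{thm:rows} gives distinct clauses $C,C'\in\mathcal C$ with $a^C=a^{C'}$.

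By Lemma~\ref{lem:tree}\,b), the assignments $z^C$ and $z^{C'}$ agree on the labels of the leaves of $\tau_C$. By Lemma~\ref{lem:tree}\,a), the assignment $z^{C'}$ violates a clause of $\tau_C$. But it violates only $C'$, and $C'$ does not occur in $\tau_C$. This contradiction completes the proof.
\end{proof}

\section{Applications}\label{sec:app}

In this section, $g(\Delta)$ denotes the explicit bound from Theorem~\ref{thm:main}.

\subsection{Deciding 3-SAT}

\begin{corollary}\label{cor:sat}
For fixed $\Delta$, satisfiability of a $\Delta$-bounded 3-CNF formula can be decided in polynomial time. If the formula is unsatisfiable, then $P=\{x\in[0,1]^n:Ax\ge b\}$ has Chv\'atal rank at most $3g(\Delta)$.
\end{corollary}

\begin{proof}
Subformulas are $\Delta$-bounded as well. By Theorem~\ref{thm:main}, it is enough to test all subformulas with at most $g(\Delta)$ clauses, and each of them has at most $3g(\Delta)$ variables.

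A rational polytope in $[0,1]^d$ without integer points has Chv\'atal rank at most $d$~\cite{BEHS}. Apply this to an unsatisfiable subformula of bounded size. Every cutting plane derived for its relaxation can also be derived for $P$.
\end{proof}

\subsection{Coloring 3-uniform hypergraphs}

A hypergraph is \emph{2-colorable} if its vertices can be colored with two colors so that no edge is monochromatic.

\begin{corollary}
Let $\mathcal H$ be a 3-uniform hypergraph whose incidence matrix $M$ has subdeterminants at most $\Delta$ in absolute value. Then $\mathcal H$ is 2-colorable if and only if every subhypergraph with at most $g(\Delta)$ edges is. For fixed $\Delta$, this can be decided in polynomial time.
\end{corollary}

\begin{proof}
For each edge, take the clause of its three variables and the clause of their negations. The resulting matrix has the rows of $M$ and of $-M$. A square submatrix that uses both a row and its negative is singular, so the formula is $\Delta$-bounded. Now apply Theorem~\ref{thm:main}.
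\end{proof}

The same proof applies to not-all-equal constraints on three arbitrary literals.

\subsection{Deleting clauses of small weight}

\begin{corollary}
Fix $\Delta$, and let $F$ be a $\Delta$-bounded 3-CNF formula with nonnegative clause weights. In polynomial time, one can find a set of clauses whose removal makes $F$ satisfiable and whose weight is at most $g(\Delta)$ times the minimum.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, a set of clauses is feasible if and only if it meets every unsatisfiable subformula with at most $g(\Delta)$ clauses. These subformulas can be listed in polynomial time. The resulting hitting set problem has sets of size at most $g(\Delta)$. Solve its linear relaxation, and take the clauses of value at least $1/g(\Delta)$.
\end{proof}

\appendix

\section{Major vertices of a shortest unbalanced hole}

We supply the proof of Lemma~\ref{lem:major}. All congruences are modulo $4$. A \emph{sector} of a major vertex $v$ is an arc of $H$ between two consecutive neighbors of $v$. Each sector has length at most $K-4$. Together with $v$, it therefore forms a balanced hole.

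\begin{proof}[Proof of Lemma~\ref{lem:major}]
a) Suppose that $v$ has $k$ neighbors on $H$. The $k$ holes formed by its sectors use every edge of $H$ once and every edge from $v$ to $H$ twice. Hence $0\equiv2+2k$, and $k$ is odd.

\smallskip
b) Suppose that $v$ and $v'$ have no common neighbor on $H$. Their neighbors split $H$ into at least six arcs of even length. Let $S_1,\dots,S_{2t}$ be, in cyclic order, those arcs that join a neighbor of $v$ to a neighbor of $v'$. Let $\omega_i$ be the weight of the path from $v$ to $v'$ through $S_i$. It is even.

From the end of $S_i$ to the start of $S_{i+1}$ there is a block of $k_i\ge1$ consecutive neighbors of one of the two vertices, say $v'$. Add the weights of the holes formed by the $k_i-1$ sectors of $v'$ in this block and by the sector of $v$ that contains the block. This gives
\begin{equation}\label{eq:block}
  \omega_i+\omega_{i+1}\equiv2k_i.
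\end{equation}
Two disjoint arcs $S_i,S_j$ form, with $v$ and $v'$, a hole of length at most $K-4$. Thus $\omega_i\equiv\omega_j$ for such arcs.

If $t=1$, the two arcs are disjoint. If $t\ge3$, any two nonconsecutive arcs are disjoint. In both cases all $\omega_i$ are congruent, and by~\eqref{eq:block} all $k_i$ are even. If $t=2$, then $\omega_1\equiv\omega_3$ and $\omega_2\equiv\omega_4$, so $k_1+k_3$ is even. Each case contradicts a).

Two major variables cannot have a common neighbor on $H$, because that clause would have degree four.

\smallskip
c) Orient $H$, and order the vertices of $H-u$ accordingly. For a variable $x$ of $H$, let $\theta(x)$ be the weight of the arc from $u$ to $x$. It is even. Let $C$ be a major clause with variables $u$ and $x<y$, and with edge weights $\varepsilon_u,\varepsilon_x,\varepsilon_y$. Its first two sectors give
\[
  \theta(x)+\varepsilon_x\equiv-\varepsilon_u,
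  \qquad
  \theta(y)+\varepsilon_y\equiv\theta(x)-\varepsilon_x\equiv\varepsilon_u.
\]
The same holds for the second clause $C'$, with variables $u$ and $x'<y'$ and edge weights $\varepsilon'_u,\varepsilon'_{x'},\varepsilon'_{y'}$.

If the two subpaths are not nested, we may assume that $x<x'$ and $y<y'$. The subpath of $H-u$ between $y$ and $x'$ then contains neither $x$ nor $y'$. Together with $C$, $u$ and $C'$, it forms a hole of length at most $K-4$. The weight of this hole is congruent to
\[
  \varepsilon_u+\bigl(\theta(y)+\varepsilon_y\bigr)+\bigl(\theta(x')+\varepsilon'_{x'}\bigr)+\varepsilon'_u\equiv2\varepsilon_u\equiv2.
\]
This contradicts the minimality of $H$.
\end{proof}

\end{document}
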